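# A short proof of the Langford–Scheuer concavity theorem by one reflection and one rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langford and Scheuer proved that solutions of a class of fully nonlinear degenerate elliptic equations on convex domains of the sphere are concave. Their proof, and the later one of Aryan and Law, rest on differentiating the Jacobi equation with respect to the endpoints of a geodesic. We prove the full theorem without Jacobi fields, curvature, or any derivative of the midpoint map. At a worst pair of points, we add to the solution its reflection through the midpoint, and then rotate the pair rigidly.

## 1. The theorem

Let $\mathbb S^n\subset\mathbb R^{n+1}$ be the unit sphere, $n\ge2$. Let $\Omega\subset\mathbb S^n$ be a domain with geodesically convex closure. This means that no two points $p,q\in\bar\Omega$ are antipodal, and that the minimizing geodesic $\gamma_{p,q}\colon[-1,1]\to\mathbb S^n$ from $p$ to $q$ lies in $\bar\Omega$. Its midpoint is
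$$m(p,q)=\frac{p+q}{|p+q|}.$$
A function on $\bar\Omega$ is *concave* if it is concave along every $\gamma_{p,q}$.

Let $\Gamma\subset\mathbb R^n$ be a symmetric, open, convex cone containing the positive cone. Let $\mathcal D$ be the set of symmetric $n\times n$ matrices whose vector of eigenvalues lies in $\bar\Gamma$. In particular, $\mathcal D$ contains all positive semidefinite matrices. We order eigenvalues as $\lambda_1\le\dots\le\lambda_n$, and regard self-adjoint operators on tangent spaces as matrices by choosing orthonormal bases.

**Theorem 1** (Langford–Scheuer [7, Theorem 1.1]). *Let $u\in C^2(\Omega)\cap C^1(\bar\Omega)$, with $-\nabla^2u\in\mathcal D$, solve*
$$f(|\nabla u|,-\nabla^2u)=b(\cdot,u,|\nabla u|)\quad\text{in }\Omega .$$
*Assume that $f\colon[0,\infty)\times\mathcal D\to\mathbb R$ and $b\colon\Omega\times\mathbb R\times[0,\infty)\to\mathbb R$ satisfy:*

- **(F1)** *$f$ is nondecreasing in its first variable.*
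- **(F2)** *$f(r,\cdot)$ is isotropic and nondecreasing: $f(r,P)\le f(r,Q)$ whenever $\lambda_k(P)\le\lambda_k(Q)$ for all $k$.*
- **(F3)** *$f\big(r,\frac12(P+Q)\big)\le\frac12f(r,P)+\frac12f(r,Q)$.*
- **(B1)** *$b$ is nonincreasing in its third variable.*
- **(B2)** *$b\big(m(p,q),\frac12(u(p)+u(q)),r\big)\ge\frac12b(p,u(p),r)+\frac12b(q,u(q),r)$.*
- **(B3)** *$b$ is strictly decreasing in its second variable.*

*Assume also that*
$$Du_p\big(\dot\gamma_{p,q}(-1)\big)>Du_q\big(\dot\gamma_{p,q}(1)\big)\qquad\text{for all }p\in\partial\Omega,\ q\in\bar\Omega\setminus\{p\}.\tag{1}$$
*Then $u$ is concave.*

These are the hypotheses of [7], with isotropy and monotonicity merged into (F2). The restriction $q\ne p$ is implicit there, since both sides of (1) vanish when $q=p$. No continuity or differentiability of $f$ or $b$ is assumed.

### Previous proofs

The two-point maximum principle for concavity is due to Korevaar [6], with refinements by Kennington [5] and Kawohl [4], who used the midpoint version.

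On the sphere, Langford and Scheuer [7] compute the gradient and Hessian of the two-point function. The Hessian contains second derivatives of the map $(p,q)\mapsto\gamma_{p,q}(t)$, and most of their proof is devoted to these terms. They solve the Jacobi equation and differentiate it with respect to the endpoints. They then integrate the resulting inhomogeneous equations to show that certain combinations of second derivatives vanish at $t=0$ [7, Lemmas 3.1–3.3].

Aryan and Law [1] extended the theorem to locally symmetric spaces of nonnegative curvature. They replace the integration by a parity argument for the same inhomogeneous equations. Theirs is the simplest earlier proof that I know. It still uses the explicit Jacobi fields, the differentiated Jacobi equation and the full Hessian of the two-point function.

### What is new

The new part of the proof is Steps 2 and 3 below, which replace all of that analysis. Let $(x,y)$ minimize the two-point function, and let $S$ be the point reflection through the midpoint. The key observation is that

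> $u+u\circ S$ has a local maximum at $x$.

At a critical point, the second derivative along *any* curve is given by the Hessian. We therefore need not move $x$ and $y$ along geodesics. We move them by a rotation instead, and the midpoint simply moves with them.

The rest of the scheme follows [7]: the two-point function, the use of the boundary condition, the eigenvalue comparison and the final chain of inequalities. All of it is proved here. Beyond calculus, we use only the min–max formula for eigenvalues and the fact that a continuous midpoint-concave function on an interval is concave [3].

## 2. Proof of Theorem 1

It suffices to show that the continuous function
$$Z(p,q)=2u(m(p,q))-u(p)-u(q)$$
is nonnegative on the compact set $\bar\Omega\times\bar\Omega$. Let $(x,y)$ be a minimum point and put $z=m(x,y)$. We may assume $x\neq y$, since $Z(x,x)=0$.

**Step 1. The points $x,y,z$ lie in $\Omega$.** Put $\gamma=\gamma_{x,y}$ and $g=u\circ\gamma$. On $[0,1]$, the function
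$$Z(\gamma(-t),\gamma(t))=2g(0)-g(-t)-g(t)$$
is smallest at $t=1$. Hence $g'(-1)\le g'(1)$.

Suppose that $\gamma(t)\in\partial\Omega$ for some $t\in[-1,1]$. Applying (1) to the pairs $(\gamma(t),x)$ and $(\gamma(t),y)$ gives $g'(-1)>g'(t)$ if $t>-1$, and $g'(t)>g'(1)$ if $t<1$. In every case $g'(-1)>g'(1)$, a contradiction.

**Step 2. Reflect.** Let $S=2zz^{T}-I$. This orthogonal map fixes $z$, equals $-I$ on $z^\perp=T_z\mathbb S^n$, and exchanges $x$ and $y$. Near $x$, define
$$v=u\circ S,\qquad w=u+v.$$
For $p$ near $x$, the vector $p+Sp=2\langle p,z\rangle z$ is a positive multiple of $z$. So $m(p,Sp)=z$ and
$$Z(p,Sp)=2u(z)-w(p).$$
Thus $w$ has a local maximum at $x$, which gives
$$\nabla v(x)=-\nabla u(x),\qquad M:=-\tfrac12\big(\nabla^2u(x)+\nabla^2v(x)\big)\ge0.\tag{2}$$
Since $S$ is an isometry, $|\nabla u(y)|=|\nabla v(x)|=|\nabla u(x)|$, and $\nabla^2v(x)$ has the same eigenvalues as $\nabla^2u(y)$.

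**Step 3. Rotate.** For $\xi\in z^\perp$, put $A=\xi z^T-z\xi^T$ and $R_s=e^{sA}$. These are rotations in the plane of $z$ and $\xi$, and $s\mapsto R_sz$ is the geodesic with initial velocity $\xi$. The curve $c(s)=R_sx$ has initial velocity
$$L\xi:=Ax=\langle x,z\rangle\xi-\langle x,\xi\rangle z .$$
The linear map $L\colon T_z\mathbb S^n\to T_x\mathbb S^n$ has norm at most $1$. Indeed, if $|\xi|=1$, then $z,\xi$ are orthonormal, so $|L\xi|^2=\langle x,z\rangle^2+\langle x,\xi\rangle^2\le|x|^2=1$.

Since $SAS=-A$, we have $R_sy=R_sSx=SR_{-s}x=Sc(-s)$. Rotations preserve midpoints, so for small $|s|$,
$$Z(R_sx,R_sy)=2u(R_sz)-u(c(s))-v(c(-s)).$$
This function of $s$ has a minimum at $0$. Its first derivative vanishes there, so by (2),
$$2\langle\nabla u(z),\xi\rangle=\langle\nabla u(x)-\nabla v(x),L\xi\rangle=2\langle\nabla u(x),L\xi\rangle .$$
As $\xi$ is arbitrary and $\|L\|\le1$, it follows that
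$$r:=|\nabla u(z)|\le|\nabla u(x)|=|\nabla u(y)|.\tag{3}$$
Its second derivative at $0$ is nonnegative. With $N=-\nabla^2u(z)$, this says
$$\langle N\xi,\xi\rangle\le-\tfrac12(w\circ c)''(0)=\langle ML\xi,L\xi\rangle.\tag{4}$$
The equality holds because $\nabla w(x)=0$, so the acceleration of $c$ contributes nothing.

**Step 4. Use the equation.** Let $E_k$ be the span of orthonormal eigenvectors of $M$ for $\lambda_1(M),\dots,\lambda_k(M)$. The preimage $L^{-1}(E_k)$ has dimension at least $k$. On it, (4) and $\lambda_k(M)\ge0$ give
$$\langle N\xi,\xi\rangle\le\lambda_k(M)|L\xi|^2\le\lambda_k(M)|\xi|^2 .$$
By the min–max formula, $\lambda_k(N)\le\lambda_k(M)$ for every $k$. Also $M\in\mathcal D$, since $M\ge0$.

For $p\in\{x,y\}$, the equation together with (3), (F1) and (B1) gives
$$f(r,-\nabla^2u(p))\le f(|\nabla u(p)|,-\nabla^2u(p))=b(p,u(p),|\nabla u(p)|)\le b(p,u(p),r).\tag{5}$$
Therefore
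$$
\begin{aligned}
b(z,u(z),r)=f(r,N)&\le f(r,M)&&\text{by (F2)}\\
&\le\tfrac12f(r,-\nabla^2u(x))+\tfrac12f(r,-\nabla^2u(y))&&\text{by (F3), Step 2 and isotropy}\\
&\le\tfrac12b(x,u(x),r)+\tfrac12b(y,u(y),r)&&\text{by (5)}\\
&\le b\big(z,\tfrac12(u(x)+u(y)),r\big)&&\text{by (B2).}
\end{aligned}
$$
By (B3), $u(z)\ge\frac12(u(x)+u(y))$. Hence $\min Z=Z(x,y)\ge0$. $\qquad\blacksquare$

## 3. The same proof on symmetric spaces

This section is not needed for Theorem 1. It shows that the simplification does not depend on the explicit formula for spherical midpoints.

**Theorem 2.** *Theorem 1 remains true if $\mathbb S^n$ is replaced by an $n$-dimensional Riemannian symmetric space of nonnegative sectional curvature. Here we assume that $\bar\Omega$ is compact and that any two of its points are joined by a unique minimizing geodesic, which lies in $\bar\Omega$.*

Aryan and Law [1, Theorem 1.1] prove this under the additional bound $\operatorname{diam}\Omega<\pi/\sqrt{\kappa}$, where $\kappa$ is an upper bound for the sectional curvature. They also allow spaces that are only locally symmetric, which we do not treat.

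*Proof.* Put $m(p,q)=\gamma_{p,q}(0)$. A limit of minimizing geodesics is minimizing, so uniqueness and compactness make $m$ continuous on $\bar\Omega\times\bar\Omega$. Uniqueness also shows that isometries preserve midpoints. Steps 1 and 4 are unchanged.

In Step 2, let $S$ be the geodesic symmetry at $z$. For $p$ near $x$, it exchanges the points $p,Sp\in\Omega$, so it fixes $m(p,Sp)$. This point is close to $z$, and $z$ is an isolated fixed point of $S$. Hence $m(p,Sp)=z$, and the rest of Step 2 applies.

In Step 3, let $R_s$ be the transvections along $s\mapsto\exp_z(s\xi)$. We use their standard properties [2, Chapter IV]:

- they form a one-parameter group of isometries with $R_sz=\exp_z(s\xi)$;
- $(dR_s)_z$ is parallel transport along this geodesic;
- $SR_sS=R_{-s}$.

It remains to check that $L\xi=\partial_s|_{s=0}R_sx$ defines a linear map of norm at most $1$. The field $J(t)=\partial_s|_{s=0}R_s\gamma(t)$ is a Jacobi field with $J(0)=\xi$ and $J'(0)=0$. In a parallel orthonormal frame it solves $J''+KJ=0$, where $K=\operatorname{Rm}(\cdot,\dot\gamma)\dot\gamma$ is a constant positive semidefinite matrix. In this frame,
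$$L\xi=J(-1)=\cos(\sqrt K)\,\xi ,$$
so $L$ is linear and $\|L\|\le1$. The rest of Step 3 applies as written. $\qquad\blacksquare$
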